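\documentclass{amsart}
\usepackage{amscd,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{convention}[equation]{Convention}

\newcommand{\too}{\longrightarrow}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Mod}{\mathsf{Mod}}
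\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Motives of homotopy commutative rings]{Non-commutative motives of \\ homotopy commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ring spectrum has the same non-commutative motive as a homotopy commutative one. The latter can be chosen to agree with an $\bbE_\infty$-ring up to any prescribed finite arity. It follows that chromatic redshift fails for homotopy commutative ring spectra, at every prime and every height, and that every spectrum is the algebraic $K$-theory of a homotopy commutative ring spectrum.
\end{abstract}
\maketitle

\section{Introduction}
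\subsection*{Redshift and commutativity}
Fix a prime, and let $T(h)$ be a telescope of height $h$. The {\em height} of a ring spectrum $R$ is the largest $h$ such that $T(h)\otimes R\neq 0$. The {\em redshift} philosophy of Ausoni and Rognes~\cite{AR} predicts that algebraic $K$-theory raises the height by one. For $\bbE_\infty$-rings this is a theorem. The upper bound is due to Clausen--Mathew--Naumann--Noel~\cite{CMNN} and Land--Mathew--Meier--Tamme~\cite{LMMT}, and needs no commutativity. The lower bound is due to Yuan~\cite{Yuan} and Burklund--Schlank--Yuan~\cite{BSY}, and relies on the $\bbE_\infty$-structure.

How much commutativity the lower bound requires is an open problem; see the introduction of \cite{Noshift}. The bound has been verified for forms of the truncated Brown--Peterson spectra by Hahn--Wilson~\cite{HW}, and for Morava $K$-theories by Angelini-Knoll--Hahn--Wilson~\cite{AKHW}. Ramzi~\cite{Noshift} showed that it fails if ring spectra are replaced by rigid symmetric monoidal categories. It also fails for general associative ring spectra, because tensoring with the cone of infinite matrices of Karoubi--Villamayor~\cite{KV} annihilates $K$-theory. That cone, however, has isomorphic free modules of ranks one and two, which cannot happen over a non-zero ring spectrum with graded-commutative homotopy groups. We are not aware of any earlier example of a non-zero homotopy commutative ring spectrum with vanishing $K$-theory.

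A related question is the {\em inverse problem}: which spectra occur as $K$-theory spectra? Ramzi--Sosnilo--Winges proved that every spectrum is the $K$-theory of a stable $\infty$-category~\cite{RSW1}, and then that every non-commutative motive is the motive of one~\cite{RSW2}. Their theorems impose no commutativity.

\subsection*{Homotopy commutative models}
In this article we settle both questions for homotopy commutative ring spectra. Given an $\bbE_\infty$-ring $k$, let $\cU$ be the universal finitary localizing invariant of $k$-linear stable $\infty$-categories (see \S\ref{sub:motives}). For a $k$-algebra $A$ we call $\cU(A):=\cU(\Perf(A))$ the {\em motive} of $A$. Consider the following tensor product of trivial square-zero extensions of the sphere spectrum:
$$\Lambda:=(\bbS\oplus\bbS)\otimes\bigotimes_{i\geq 1}\big((\bbS\oplus\bbS^{1})\otimes(\bbS\oplus\bbS^{-3})\big)\,.$$
It is an augmented $\bbE_\infty$-ring. Recall that the underlying $\bbA_m$-algebra of an associative algebra remembers the unit, the multiplication, and the coherences involving at most $m$ factors (see \S\ref{sub:Am}). Our main theorem reads as follows.

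\begin{theorem}\label{thm:main}
Let $k$ be an $\bbE_\infty$-ring, $A$ an associative $k$-algebra, and $m\geq 2$ an integer. There exist an associative $k$-algebra $R$ and a fully faithful $k$-linear functor $\Perf(A)\to\Perf(R)$ with the following properties.
\begin{itemize}
\item[(i)] The induced map of motives $\cU(A)\to\cU(R)$ is an equivalence.
\item[(ii)] As an $\bbA_m$-algebra over $k$, $R$ is equivalent to the $\bbE_\infty$-algebra $(k\otimes\Lambda)\oplus I$. This is the trivial square-zero extension by a countable direct sum $I$ of shifts of $A$, on which $\Lambda$ acts through its augmentation.
\end{itemize}
In particular, $R$ is homotopy commutative and contains the $k$-module $k$ as a retract.
\end{theorem}

The proof has four steps. We first extract from a category of matrix factorizations a ring spectrum with four cells whose unit vanishes in $K_0$ (Section~\ref{sec:four}). An infinite tensor power of it gives a cone $\Gamma$, that is, an algebra with zero motive (Section~\ref{sec:cone}). Next we extend $\Gamma$ by an ideal of infinite matrices over $A$, whose product is visible only through long Massey products (Section~\ref{sec:gluing}). Finally, a grading shows that the extension is commutative in low arities (Section~\ref{sec:comm}).

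\subsection*{Applications}
Non-connective algebraic $K$-theory and topological Hochschild homology factor through $\cU$. Taking $A=0$ in Theorem~\ref{thm:main}, we find that the lower bound in redshift fails completely.

\begin{corollary}\label{cor:redshift}
Let $k$ be a non-zero $\bbE_\infty$-ring and $m\geq 2$. There is a homotopy commutative associative $k$-algebra $R$, equivalent to $k\otimes\Lambda$ as an $\bbA_m$-algebra, such that
$$K(R)=0\,,\qquad THH(R)=0\,,\qquad TC(R)=0\,.$$
For every prime and every $h$, one has $T(h)\otimes R\neq 0$ if and only if $T(h)\otimes k\neq 0$.
\end{corollary}

Choosing for $k$ a Lubin--Tate spectrum gives counterexamples at every prime and every height. For $h\geq 1$ these yield $T(h)$-local ones, because the purity theorem of \cite{LMMT} gives $L_{T(h+1)}K(L_{T(h)}R)\simeq L_{T(h+1)}K(R)=0$ when $k$ has height $h$. Note that $R$ and the $\bbE_\infty$-ring $k\otimes\Lambda$ are isomorphic as monoids in the homotopy category. Hence no condition on the homotopy ring that is satisfied by $k\otimes\Lambda$ can imply redshift. The same is true of conditions on the underlying $\bbA_m$-algebra, for any fixed $m$.

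For the inverse problem, homotopy commutativity turns out to be no restriction.

\begin{corollary}\label{cor:inverse}
Let $m\geq 2$. Every spectrum is the non-connective $K$-theory of a homotopy commutative associative ring spectrum which is $\bbA_m$-equivalent to an $\bbE_\infty$-ring. Every localizing motive over $\bbS$ is the motive of such a ring spectrum.
\end{corollary}

Finally, let $k$ be an ordinary commutative ring, so that $k$-algebras are dg algebras. Tabuada~\cite{Susp} proved that the Karoubi--Villamayor suspension $\Sigma$ of $k$ has motive $\cU(k)[1]$. Theorem~\ref{thm:main}, applied to $A=\Sigma$, gives a dg algebra $R$ with the same motive and with graded-commutative cohomology. Since $\cU$ is symmetric monoidal~\cite{CT}, we have $\cU(R\otimes\cA)\simeq\cU(\cA)[1]$ for every dg category $\cA$.

We stress two limits of these results. The associative structure of $R$ is not claimed to refine to an $\bbE_2$-structure, so we do not decide whether redshift holds for $\bbE_2$-rings. Also, $R$ depends on $m$, and its homotopy ring is not Noetherian when $k\neq 0$.

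\begin{convention}
We work with $\infty$-categories, following \cite{HA}. Algebras are associative (that is, $\bbE_1$) and unital, and modules are right modules unless stated otherwise. From now on $k$ is an $\bbE_\infty$-ring, $m\geq 2$ is an integer, and $n:=m+1$.
\end{convention}

\section{Background on graded algebras and motives}
\subsection{Gradings}\label{sub:gradings}
Let $L$ be a commutative monoid. We write $\Gr_L(k)$ for the $\infty$-category of families $X=(X_\lambda)_{\lambda\in L}$ of $k$-modules, with the Day convolution product, and we call $\lambda$ the {\em weight}. The {\em twist} $X(\lambda)$ is the tensor product of $X$ with a copy of $k$ placed in weight $\lambda$.

A homomorphism $\pi\colon L\to L'$ induces a symmetric monoidal functor $\pi_!$, which sums over the fibers of $\pi$. Its right adjoint $\pi^*$ is given by $(\pi^*X)_\lambda=X_{\pi(\lambda)}$ and is lax symmetric monoidal. For $L'=0$ we write $|X|:=\pi_!X=\bigoplus_\lambda X_\lambda$.

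Let $F\subset L$ be a subset whose complement is closed under adding elements of $L$. The {\em truncation} $\tau_F$ replaces all the weights outside $F$ by zero. It is a localization whose kernel is a tensor ideal. Hence, for every algebra $T$, the map $T\to\tau_FT$ is a map of algebras. If $L$ is a free commutative monoid we may take $F=\{0\}$, so an algebra whose weight zero part is $k$ is canonically augmented.

\subsection{$\bbA_m$-algebras}\label{sub:Am}
Let $\cV$ be a monoidal $\infty$-category, viewed as a coCartesian fibration over $\Delta^\op$. An algebra in $\cV$ is a section which preserves inert morphisms. An {\em $\bbA_m$-algebra} is such a section defined over $\Delta^\op_{\leq m}$. Restricting further to injective maps gives the non-unital notion of \cite[\S4.1.4]{HA}. As $m\geq 2$, an $\bbA_m$-algebra determines a unit and a multiplication in the homotopy category.

\begin{lemma}\label{lem:lift}
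Let $f\colon X\to T$ be a map of $\bbA_m$-algebras in $\cV$. Assume that $\Map(T^{\otimes j},X)\to\Map(T^{\otimes j},T)$ is an equivalence for $0\leq j\leq m$. Then $f$ has a section in $\bbA_m$-algebras.
\end{lemma}
\begin{proof}
The space of maps between two sections of a coCartesian fibration is a limit, indexed by the twisted arrow category of the base, of mapping spaces in the fibers. For maps of $\bbA_m$-algebras from $T$ to $X$, each term of this limit is a finite product of spaces $\Map(T^{\otimes j},X)$ with $0\leq j\leq m$. Hence $f$ induces an equivalence $\Map_{\bbA_m}(T,X)\to\Map_{\bbA_m}(T,T)$, and the identity of $T$ lifts.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $L$ be a free commutative monoid, and let $T$ and $T'$ be algebras in $\Gr_L(k)$ with weight zero part $k$ and augmentation ideals $J$ and $J'$. Assume that $\Map(J^{\otimes j},J)$ is contractible for all $j\geq 3$, and that there is an equivalence $J\simeq J'$ which preserves the multiplication up to homotopy. Then $T\simeq T'$ as algebras.
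\end{lemma}
\begin{proof}
An augmented algebra is determined by the non-unital algebra structure on its augmentation ideal. By Stasheff's theorem~\cite{Stasheff}, in the form of \cite[\S4.1.6]{HA}, such a structure on $J$ is obtained from a multiplication $J\otimes J\to J$ by extending, successively for $j\geq 3$, a map $S^{j-3}\to\Map(J^{\otimes j},J)$ over the disc. All these spaces of extensions are contractible, so the structure is determined up to equivalence by the homotopy class of the multiplication.
\end{proof}

\subsection{Motives}\label{sub:motives}
Consider small idempotent complete $k$-linear stable $\infty$-categories. A sequence of these is {\em exact} if the first functor is fully faithful and the third term is the idempotent completion of the Verdier quotient. A {\em finitary localizing invariant} is a functor to a presentable stable $\infty$-category which preserves the zero object and filtered colimits, and sends exact sequences to cofiber sequences. There is a universal one, $\cU$, with target $\Mot_k$; see \cite{Duke} for dg categories and \cite{BGT,HSS} in general. Localizing invariants satisfy {\em additivity}: a cofiber sequence of $k$-linear exact functors $F'\to F\to F''$ gives $\cU(F)=\cU(F')+\cU(F'')$.

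The next lemma is needed only for Corollary~\ref{cor:inverse}. It is a variant of Karoubi's suspension, whose motivic form is due to Tabuada~\cite{Susp}; see also \cite[\S9]{BGT}.

\begin{lemma}\label{lem:susp}
For every small idempotent complete $k$-linear stable $\infty$-category $\cA$ there is a $k$-algebra $A$ with $\cU(A)\simeq\cU(\cA)[1]$.
\end{lemma}
\begin{proof}
Let $X\in\Ind(\cA)$ be the sum of countably many copies of every object of $\cA$, and let $\cG$ be the thick subcategory generated by $X$. It contains $\cA$. The functor $\sigma:=\bigoplus_{\bbN}(-)$ sends $X$ to an object equivalent to $X$, so it preserves $\cG$. Since $\mathrm{id}\oplus\sigma\simeq\sigma$, additivity gives $\cU(\cG)=0$. The idempotent completion of $\cG/\cA$ is generated by $X$, and we take for $A$ the endomorphism algebra of $X$ in it.
\end{proof}

\section{A ring spectrum with four cells}\label{sec:four}
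In this section we work over $\bbS$. Let $H:=\bbZ/(n+1)\times\bbZ/n$, with standard generators $e_1$ and $e_2$.

\begin{proposition}\label{prop:D}
There are an algebra $D$ in $\Gr_H(\bbS)$ and a graded $D$-module $P_D$ with the following properties.
\begin{itemize}
\item[(i)] $D\simeq\bbS\oplus\bbS^1(e_1)\oplus\bbS^{-3}(e_2)\oplus\bbS^{-2}(e_1+e_2)$. The four spheres are generated by classes $1$, $\theta_1$, $\theta_2$ and $\theta_1\theta_2=-\theta_2\theta_1$.
\item[(ii)] $P_D\simeq\bbS\oplus\bbS^{-2n-1}$, concentrated in weight $0$.
\item[(iii)] The class of the free module of rank one vanishes in $K_0(|D|)$.
\end{itemize}
\end{proposition}

We find $D$ in the singularity category of the hypersurface $x^{n+1}y^n=0$. Over a field, the periodicity of such categories is due to Eisenbud~\cite{Eisenbud} and Buchweitz~\cite{Buchweitz}, and the endomorphisms of the residue field form a deformed exterior algebra by Dyckerhoff~\cite{Dyckerhoff}. As our equation is a monomial, the computation can be made over the sphere.

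\begin{notation}
Let $O:=\bbS[x,y]$ be the monoid algebra of $\bbN^2$. We grade it by $\bbZ^2$, with $x$ in weight $(-1,0)$ and $y$ in weight $(0,-1)$. The quotient of $O$ by a monomial ideal means the suspension spectrum of the pointed monoid formed by zero and the monomials outside the ideal. Put $w:=(n+1,n)$ and
$$B:=O/(x^{n+1}y^n)\,,\qquad M_1:=O/(x^{n+1})\,,\qquad M_2:=O/(y^n)\,.$$
We regard $M_1$, $M_2$ and $\bbS=O/(x,y)$ as graded $B$-modules. Let $\Coh$ be the $\infty$-category of graded $B$-modules which are compact as graded $O$-modules. It contains $B$, $M_1$, $M_2$ and $\bbS$. Let $\cS$ be its Verdier quotient by the thick subcategory generated by the twists of $B$. We write $\hom_O$, $\hom_B$ and $\hom_\cS$ for the graded mapping spectra, where $\hom(N,N')_\lambda$ is the spectrum of maps $N(\lambda)\to N'$.
\end{notation}

\begin{lemma}\label{lem:period}
There is a natural cofiber sequence of graded $B$-modules
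$$N\otimes_OB\too N\stackrel{u}{\too}N(-w)[2]\,,$$
given by tensoring with a sequence of bimodules. For $N,N'\in\Coh$, the map $u$ is invertible in $\cS$ and
\begin{equation}\label{eq:colim}
\hom_\cS(N,N')_\lambda\simeq\colim_j\,\hom_B(N,N')_{\lambda+jw}[2j]\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $z:=x^{n+1}y^n$. Then $O$ is free over $\bbS[z]$ and $B\simeq O\otimes_{\bbS[z]}\bbS$. The algebra $E:=\bbS\otimes_{\bbS[z]}\bbS$ has underlying object $\bbS\oplus\bbS^1(-w)$. The fiber $\bbS^1(-w)$ of the augmentation is concentrated in a single weight, so $E$ acts on it through the augmentation. Tensoring with $O$ over $\bbS[z]$ gives a cofiber sequence $B(-w)[1]\to B\otimes_OB\to B$ of modules over $B\otimes_OB$, and hence of $B$-bimodules. This proves the first claim.

For $N'\in\Coh$, the fiber $N'\otimes_OB$ of $u$ lies in the thick subcategory generated by the twists of $B$. Moreover $N'_{\lambda+jw}=0$ for $j\gg0$, so the ind-object $(N'(-jw)[2j])_j$ receives no non-zero map from the twists and shifts of $B$. This ind-object is therefore the localization of $N'$, which gives \eqref{eq:colim}.
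\end{proof}

\begin{lemma}\label{lem:homs}
Let $N'$ be a shifted twist of $\bbS$ or of $M_1$, and let $\lambda\in\bbZ^2$. Assume that $\hom_O(\bbS,N')_{\lambda+jw}=0$ for all $j\neq0$. Then both maps
$$\hom_O(\bbS,N')_\lambda\longleftarrow\hom_B(\bbS,N')_\lambda\too\hom_\cS(\bbS,N')_\lambda$$
are equivalences.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:period} gives, for every weight $\mu$, a fiber sequence
$$\hom_B(\bbS,N')_{\mu-w}[-2]\stackrel{u}{\too}\hom_B(\bbS,N')_\mu\too\hom_O(\bbS,N')_\mu\,.$$
By the bar resolution, $\bbS$ is built by colimits from modules $B(\nu)$ with both coordinates of $\nu$ non-positive, and $\hom_B(B(\nu),N')_\mu=N'_{\mu+\nu}$. The first coordinates of the weights of $N'$ are bounded below. Hence $\hom_B(\bbS,N')_{\lambda+jw}=0$ for $j\ll0$.

The fiber sequences now show that $\hom_B(\bbS,N')_{\lambda+jw}=0$ for all $j<0$, so the left map is an equivalence. They also show that all the transition maps in \eqref{eq:colim} starting from $j=0$ are equivalences, so the right map is an equivalence too.
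\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Put $v:=(1,1)$. Since $(n+1)-n=1$, we have $\bbZ^2=\bbZ v\oplus\bbZ w$. For $N\in\cS$, let $\Phi(N)$ be the part of $\hom_\cS(\bbS,N)$ with weights in $\bbZ v$, regraded along the composite $\bbZ v\subset\bbZ^2\to H$. Then $D:=\Phi(\bbS)$ is an algebra, and $\Phi$ is an exact functor from $\cS$ to graded $D$-modules. We set $P_D:=\Phi(M_1(-v)[2])$.

(i) The Koszul resolutions give an equivalence of algebras
$$\hom_O(\bbS,\bbS)\simeq\hom_{\bbS[x]}(\bbS,\bbS)\otimes\hom_{\bbS[y]}(\bbS,\bbS)\,,$$
where the two factors are $\bbS\oplus\bbS^{-1}(1,0)$ and $\bbS\oplus\bbS^{-1}(0,1)$. Call the two generators of degree $-1$ $\theta_x$ and $\theta_y$. The four weights which occur are pairwise incongruent modulo $w$. By Lemma~\ref{lem:homs} and the invertibility of $u$, the spectrum $\hom_\cS(\bbS,\bbS)$ is the sum of the spheres generated by the classes
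$$u^j\,,\quad u^j\theta_x\,,\quad u^j\theta_y\,,\quad u^j\theta_x\theta_y\qquad(j\in\bbZ)\,,$$
where $u$ has degree $-2$ and weight $w$. The maps of Lemma~\ref{lem:homs} are multiplicative, so $\theta_x\theta_y=-\theta_y\theta_x$. The class $u$ is central, being of even degree and given by a map of bimodules.

The classes with weight in $\bbZ v$ are $1$, $\theta_1:=u^{-1}\theta_x$, $\theta_2:=u\theta_y$ and $\theta_x\theta_y=\theta_1\theta_2=-\theta_2\theta_1$. Their degrees are $0$, $1$, $-3$ and $-2$. Their weights are $0$, $-nv$, $(n+1)v$ and $v$, which map to $0$, $e_1$, $e_2$ and $e_1+e_2$ in $H$.

(ii) We have $\hom_O(\bbS,O)\simeq\bbS^{-2}(v)$, and $M_1$ is the cofiber of multiplication by $x^{n+1}$ on $O$. Therefore
$$\hom_O(\bbS,M_1(-v)[2])\simeq\bbS\oplus\bbS^1(-n-1,0)\,.$$
The two weights are incongruent modulo $w$, so Lemma~\ref{lem:homs} applies. The first sphere has weight $0\in\bbZ v$. Multiplying the second by $u^{n+1}$ gives a sphere of degree $-2n-1$ and weight $n(n+1)v$. Both weights map to $0$ in $H$.

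(iii) We have $|\Phi(N(v))|\simeq|\Phi(N)|$ and, by Lemma~\ref{lem:period}, $|\Phi(N(w))|\simeq|\Phi(N)|[2]$. Thus twisting $N$ changes the $|D|$-module $|\Phi(N)|$ only by an even shift. In particular, suppose that $N$ is a quotient of $B$ by a monomial ideal and has a basis of $r<\infty$ monomials. Then $N$ is an iterated extension of $r$ twists of $\bbS$, so $|\Phi(N)|$ is perfect with class $r\cdot[\,|D|\,]$.

Multiplication by $y^n$ on $M_1$ factors as $M_1(0,-n)\to B\to M_1$, already on the level of pointed sets of monomials. So it vanishes in $\cS$, and $M_1$ is a retract in $\cS$ of the cofiber $O/(x^{n+1},y^n)$. Hence $|\Phi(M_1)|$ is perfect. The cofiber sequence
$$M_1(0,-1)\stackrel{y}{\too}M_1\too O/(x^{n+1},y)$$
now gives $(n+1)\cdot[\,|D|\,]=0$ in $K_0(|D|)$. In the same way, multiplication by $x^{n+1}$ on $M_2$ factors through $B$, so $|\Phi(M_2)|$ is perfect. The cofiber of $x$ on $M_2$ is $O/(x,y^n)$, and so $n\cdot[\,|D|\,]=0$. Subtracting the two relations finishes the proof.
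\end{proof}

\section{The cone $\Gamma$}\label{sec:cone}
Let $G:=\bbZ\oplus\bigoplus_{i\geq1}H$. We write $e_0$ for the generator of $\bbZ$, and $e_{i,1}$, $e_{i,2}$ for the generators of the $i$-th copy of $H$. For every $i\geq0$ we define a triple $(P_i,D_i,Q_i)$ in $\Gr_G(\bbS)$, consisting of a right module, an algebra and a left module.
\begin{itemize}
\item Let $D_0:=\bbS\oplus\bbS(e_0)$ be the trivial square-zero extension. Let $P_0:=\bbS$ and $Q_0:=\bbS^{-n}(-ne_0)$, with $D_0$ acting through the augmentation.
\item For $i\geq1$, let $D_i$ and $P_i$ be the copies of $D$ and $P_D$ graded by the $i$-th summand $H$. Let $Q_i$ be the Spanier--Whitehead dual of $P_i$.
\end{itemize}
For $i\geq1$, let $p_i\colon\bbS\to P_i$ be the inclusion of the first summand in Proposition~\ref{prop:D}(ii), and let $q_i\colon\bbS\to Q_i$ be dual to the projection onto it. Together with the unit of $D_i$, these form a map of triples $(\bbS,\bbS,\bbS)\to(P_i,D_i,Q_i)$. Tensor products and filtered colimits of triples are computed on the underlying objects.

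\begin{definition}\label{def:cone}
Using these maps of triples as transition maps, we define a triple in $\Gr_G(k)$ by
$$(P,\Gamma,Q):=k\otimes\colim_r\,\bigotimes_{i=0}^r(P_i,D_i,Q_i)\,.$$
\end{definition}

Both $P$ and $Q$ are countable direct sums of shifts of $k$, concentrated in the weights $0$ and $-ne_0$ respectively. The weights of $\Gamma$ are the finite sums of distinct elements of the list $e_0,e_{1,1},e_{1,2},e_{2,1},\ldots$

\begin{proposition}\label{prop:cone}
The motive $\cU(|\Gamma|)$ is zero.
\end{proposition}
\begin{proof}
Put $\Gamma_r:=k\otimes|D_0|\otimes\cdots\otimes|D_r|$, so that $\Gamma_{r+1}=\Gamma_r\otimes|D|$. A perfect $|D|$-module $N$ defines a $k$-linear functor $-\otimes N\colon\Perf(\Gamma_r)\to\Perf(\Gamma_{r+1})$. By additivity, this gives a homomorphism
$$K_0(|D|)\too\pi_0\Map(\cU(\Gamma_r),\cU(\Gamma_{r+1}))\,.$$
It sends the class of $|D|$ to the map induced by $\Gamma_r\to\Gamma_{r+1}$, which is therefore null by Proposition~\ref{prop:D}(iii). Since $\cU$ preserves filtered colimits, $\cU(|\Gamma|)$ is the colimit of a sequence of null maps.
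\end{proof}

\begin{proposition}\label{prop:pairing}
There is a map $\rho\colon P\otimes_\Gamma Q\to k$ in $\Gr_G(k)$ which admits a section.
\end{proposition}
\begin{proof}
The relative tensor product commutes with tensor products and filtered colimits of triples. Hence
$$P\otimes_\Gamma Q\simeq k\otimes(P_0\otimes_{D_0}Q_0)\otimes\colim_r\,\bigotimes_{i=1}^r(P_i\otimes_{D_i}Q_i)\,,$$
where the transition maps are given by the classes $p_i\otimes q_i$. The evaluation map $P_i\otimes_{D_i}Q_i\to\bbS$ is a retraction of $p_i\otimes q_i$, so $\bbS$ is a retract of the colimit. The normalized bar construction gives $\bbS\otimes_{D_0}\bbS\simeq\bigoplus_{j\geq0}\bbS^j(je_0)$. Its summand with $j=n$ shows that $\bbS$ is a retract of $P_0\otimes_{D_0}Q_0$.
\end{proof}

The composite $P\otimes Q\to P\otimes_\Gamma Q\to k$ is null for weight reasons. This is why the ideal constructed next has trivial multiplication up to homotopy.

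\section{A gluing construction}\label{sec:gluing}
Let $\cV:=\Gr_G(k)$, and let $A$ be a $k$-algebra placed in weight $0$. We glue $A$-modules to $\Gamma$-modules along $\rho$, by a stable version of a construction of MacPherson--Vilonen~\cite{MV}.

\begin{definition}\label{def:X}
An object $\xi=(X,M)$ of the $\infty$-category $\cX$ consists of a graded $A$-module $X$, a graded $\Gamma$-module $M$, a $\Gamma$-linear map $\alpha\colon X\otimes P\to M$, a map $\beta\colon M\otimes_\Gamma Q\to X$ in $\cV$, and a homotopy between $\beta\circ(\alpha\otimes_\Gamma Q)$ and $X\otimes\rho$.

Formally, $\cX$ is the pullback of the restriction $\Fun(\Delta^2,\cV)\to\Fun(\Lambda^2_0,\cV)$ along the functor which sends a triple $(X,M,\alpha)$ to the span
$$M\otimes_\Gamma Q\longleftarrow X\otimes P\otimes_\Gamma Q\too X\,.$$
\end{definition}

All the functors in this pullback are $\cV$-linear and preserve colimits. Hence $\cX$ is a presentable stable $\cV$-module, and the functors $\xi\mapsto X$ and $\xi\mapsto M$ are $\cV$-linear, preserve colimits and are jointly conservative. By adjunction, the gluing data of $\xi$ amount to a factorization $X\otimes P\to M\to\hom(Q,X)$, in $\Gamma$-modules, of the map adjoint to $X\otimes\rho$. Accordingly, the fiber of $\Map(\xi,\xi')\to\Map_A(X,X')$ over a map $f$ is the space of $\Gamma$-linear diagonal fillers $M\to M'$ of the square
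\begin{equation}\label{eq:square}
\begin{CD}
X\otimes P @>>> M'\\
@V{\alpha}VV @VVV\\
M @>>> \hom(Q,X')
\end{CD}
\end{equation}
determined by $f$.

\begin{definition}\label{def:R}
Put $I:=Q\otimes A\otimes P$, with tensor products taken in $\cV$. Let $c\in\cX$ be the object with $X=Q\otimes A$ and $M=\Gamma\oplus I$. Here $\alpha$ is the inclusion of $I$, and $\beta$ is the unit map $Q\to Q\otimes A$ on the first summand and $X\otimes\rho$ on the second. Let $R:=\hom_\cX(c,c)$ be the endomorphism algebra of $c$ in $\cV$.
\end{definition}

\begin{proposition}\label{prop:gluing}
The algebra $R$ has the following properties.
\begin{itemize}
\item[(i)] $R\simeq\Gamma\oplus I$ in $\cV$, and the projection $R\to\Gamma$ is a map of algebras.
\item[(ii)] There is an exact sequence of $k$-linear stable $\infty$-categories
$$\Perf(A)\too\Perf(|R|)\too\Perf(|\Gamma|)\,.$$
\end{itemize}
\end{proposition}
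\begin{proof}
(i) Take $\xi=V\otimes c$ in \eqref{eq:square}, with $V\in\cV$. An $A$-linear map $f\colon V\otimes Q\otimes A\to X'$ is the same as a map $V\to\hom(Q,X')$. Since $\alpha$ is the inclusion of a summand with complement the free module $V\otimes\Gamma$, a filler is the same as a lift of this map to $M'$. The space of pairs consisting of a map and a lift is $\Map(V,M')$. Hence
\begin{equation}\label{eq:corep}
\hom_\cX(c,\xi')\simeq M'\,,
\end{equation}
and in particular $R\simeq\Gamma\oplus I$.

The objects with $X=0$ form a copy of the $\infty$-category of graded $\Gamma$-modules. Taking $X'=0$ in \eqref{eq:square}, we see that its inclusion has the $\cV$-linear left adjoint $\xi\mapsto\mathrm{cofib}(\alpha)$. This functor sends $c$ to $\Gamma$, so it induces an algebra map $R\to\Gamma$. Under \eqref{eq:corep} this map is the $M$-component of the unit of the adjunction at $c$, which is the projection.

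(ii) Definitions~\ref{def:X} and~\ref{def:R} and the proof of (i) make equal sense without gradings, for the data $|P|$, $|\Gamma|$, $|Q|$ and $|\rho|$. The functor $|-|$ maps the graded version of $\cX$ to the ungraded one and preserves $c$. By \eqref{eq:corep}, it identifies $|R|$ with the ungraded endomorphism algebra of $c$. We may therefore forget the gradings in the rest of the proof.

By \eqref{eq:corep}, the object $c$ is compact. It is also a generator. Indeed, if $M=0$, then $X\otimes\rho$ is null, while it has a section by Proposition~\ref{prop:pairing}; so $X=0$. It follows that $\cX\simeq\Mod_R$.

For an $A$-module $X$, let $j(X)$ be the object $(X,X\otimes P)$ with $\alpha=\mathrm{id}$ and $\beta=X\otimes\rho$. For $\xi=j(X)$, the space of fillers in \eqref{eq:square} is contractible. Thus $j$ is left adjoint to the functor $\xi\mapsto X$, and it is fully faithful. This right adjoint preserves colimits, so $j$ preserves compact objects. The right orthogonal of the image of $j$ consists of the objects with $X=0$, so the quotient of $\cX$ by that image is $\Mod_\Gamma$. Passing to compact objects gives the exact sequence.
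\end{proof}

\section{Commutativity of $R$}\label{sec:comm}
We now show that, in arities at most $m$, the grading of $R$ can be refined so much that it forces commutativity.

\begin{notation}
Let $L$ be the free commutative monoid on the symbols $\iota$, $\epsilon_0$, and $\epsilon_{i,1}$, $\epsilon_{i,2}$ for $i\geq1$. Let $\pi\colon L\to G$ be the homomorphism given by
$$\iota\mapsto-ne_0\,,\qquad\epsilon_0\mapsto e_0\,,\qquad\epsilon_{i,1}\mapsto e_{i,1}\,,\qquad\epsilon_{i,2}\mapsto e_{i,2}\,.$$
Let $F\subset L$ be the set of elements whose coordinates are all at most $m$. Let $F_0\subset F$ be the set of sums of distinct generators other than $\iota$. Finally, let
$$T:=\tau_F\,\pi^*R\,,$$
which is an algebra in $\Gr_L(k)$.
\end{notation}

By Proposition~\ref{prop:gluing}(i), the weights of $R$ lie in $\pi(F_0\cup\{\iota\})$. The summand $\Gamma$ occupies $\pi(F_0)$ and the summand $I$ occupies $\pi(\iota)$.

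\begin{lemma}\label{lem:weights}
If $\lambda\in F$, $\mu\in F_0\cup\{\iota\}$ and $\pi(\lambda)=\pi(\mu)$, then $\lambda=\mu$.
\end{lemma}
\begin{proof}
All coordinates of $\lambda$ and $\mu$ lie between $0$ and $m=n-1$. Their $\epsilon_{i,1}$-coordinates are congruent modulo $n+1$, and their $\epsilon_{i,2}$-coordinates are congruent modulo $n$, so they agree. Comparing the components in $\bbZ e_0$ shows that the $\epsilon_0$-coordinates are congruent modulo $n$, hence equal. The $\iota$-coordinates are then equal as well.
\end{proof}

Consequently, the weights of $T$ lie in $F_0\cup\{\iota\}$, and $\pi$ is injective on this set.

\begin{proposition}\label{prop:Am}
The algebras $|R|$ and $|T|$ are equivalent as $\bbA_m$-algebras.
\end{proposition}
\begin{proof}
Every coordinate of a weight of $T$ is at most $1$. So for $0\leq j\leq m$ the weights of $T^{\otimes j}$ lie in $F$. The algebra map $\pi^*R\to T$ is an equivalence in these weights. By Lemma~\ref{lem:lift}, it has a section $T\to\pi^*R$ in $\bbA_m$-algebras. Applying $\pi_!$ and composing with the counit, we obtain a map of $\bbA_m$-algebras
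$$\pi_!T\too\pi_!\pi^*R\too R\,.$$
It is the sum, over $\mu\in F_0\cup\{\iota\}$, of the identifications $T_\mu\simeq R_{\pi(\mu)}$. By Lemma~\ref{lem:weights} it is an equivalence.
\end{proof}

\begin{proposition}\label{prop:T}
There is an equivalence of $k$-algebras $|T|\simeq(k\otimes\Lambda)\oplus|I|$.
\end{proposition}
\begin{proof}
Consider the truncations $T':=\tau_{F_0}T$ and $T'':=\tau_{\{0,\iota\}}T$. Both are augmented over $\tau_{\{0\}}T=k$. The algebra map $T\to T'\times_kT''$ is an equivalence, as one checks in each weight.

The augmentation ideal of $T''$ is $|I|$, concentrated in weight $\iota$. Its second and higher tensor powers have no weight in common with it. By Lemma~\ref{lem:rigid}, $T''$ is the trivial square-zero extension $k\oplus|I|(\iota)$.

The algebra map $R\to\Gamma$ identifies $T'$ with $\tau_{F_0}\pi^*\Gamma$. For $i\geq1$, let $\widetilde D_i$ be obtained from $D$ by pulling back along $\bbN\epsilon_{i,1}\oplus\bbN\epsilon_{i,2}\to H$ and then truncating to the weights with both coordinates at most $1$. Let $\widetilde D_0:=\bbS\oplus\bbS(\epsilon_0)$. The lax monoidal structure of $\pi^*$, followed by truncation, gives an algebra map
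$$k\otimes\colim_r\,\bigotimes_{i=0}^r\widetilde D_i\too\tau_{F_0}\pi^*\Gamma\,.$$
By Definition~\ref{def:cone}, it is an equivalence in each weight.

It remains to identify $\widetilde D_i$ for $i\geq1$. Its augmentation ideal lives in the weights $\epsilon_{i,1}$, $\epsilon_{i,2}$ and $\epsilon_{i,1}+\epsilon_{i,2}$, so it has no weight in common with its third and higher tensor powers. Its multiplication consists of two maps between spheres of dimension $-2$, namely $\theta_1\theta_2$ and $\theta_2\theta_1$. By Proposition~\ref{prop:D}(i), these are equivalences and $\theta_1\theta_2=-\theta_2\theta_1$. The same holds in the tensor product
$$\big(\bbS\oplus\bbS^1(\epsilon_{i,1})\big)\otimes\big(\bbS\oplus\bbS^{-3}(\epsilon_{i,2})\big)\,,$$
since both generators have odd degree. By Lemma~\ref{lem:rigid}, this tensor product is equivalent to $\widetilde D_i$ as an augmented algebra.

We conclude that $|T'|\simeq k\otimes\Lambda$ as augmented algebras. Hence
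$$|T|\simeq(k\otimes\Lambda)\times_k(k\oplus|I|)\,,$$
which is the required trivial square-zero extension.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We take for the algebra in the theorem the underlying algebra $|R|$ of Definition~\ref{def:R}. Proposition~\ref{prop:gluing}(ii) provides a fully faithful functor $\Perf(A)\to\Perf(|R|)$ and a cofiber sequence
$$\cU(A)\too\cU(|R|)\too\cU(|\Gamma|)$$
in $\Mot_k$. Its last term vanishes by Proposition~\ref{prop:cone}, which proves (i).

By Propositions~\ref{prop:Am} and~\ref{prop:T}, $|R|$ is equivalent as an $\bbA_m$-algebra to $(k\otimes\Lambda)\oplus|I|$. The module $|I|=|Q|\otimes_kA\otimes_k|P|$ is a countable direct sum of shifts of $A$, which proves (ii). An equivalence of $\bbA_m$-algebras preserves the unit and the multiplication up to homotopy. Hence $|R|$ is homotopy commutative, and its unit splits. \qed

\begin{proof}[Proof of Corollary~\ref{cor:redshift}]
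Apply Theorem~\ref{thm:main} with $A=0$. Then $\cU(R)=0$, so $K(R)$ and $THH(R)$ vanish, and therefore so does $TC(R)$. If $T(h)\otimes k=0$, then $T(h)\otimes R=0$ because $R$ is a $k$-module. The converse holds because $k$ is a retract of $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Let $Y$ be a spectrum. By \cite{RSW1}, there is a small idempotent complete stable $\infty$-category $\cA$ whose non-connective $K$-theory is $Y[-1]$. Lemma~\ref{lem:susp} gives a ring spectrum $A$ with $K(A)\simeq Y$, and we apply Theorem~\ref{thm:main} with $k=\bbS$. If $Y$ is a localizing motive instead, the argument is the same, using the essential surjectivity of $\cU$ proved in \cite{RSW2}.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AKHW} G.~Angelini-Knoll, J.~Hahn and D.~Wilson, {\em Syntomic cohomology of Morava $K$-theory}. Available at arXiv:2410.07048.

\bibitem{AR} C.~Ausoni and J.~Rognes, {\em The chromatic red-shift in algebraic $K$-theory}. In: Guido's book of conjectures, Enseign. Math. {\bf 54} (2008).

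\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, {\em A universal characterization of higher algebraic $K$-theory}. Geom. Topol. {\bf 17} (2013), 733--838.

\bibitem{Buchweitz} R.-O.~Buchweitz, {\em Maximal Cohen--Macaulay modules and Tate cohomology}. Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem{BSY} R.~Burklund, T.~Schlank and A.~Yuan, {\em The chromatic Nullstellensatz}. Available at arXiv:2207.09929.

\bibitem{CT} D.-C.~Cisinski and G.~Tabuada, {\em Symmetric monoidal structure on non-commutative motives}. Available at arXiv:1001.0228.

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, {\em Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}. Ann. Sci. {\'E}c. Norm. Sup{\'e}r. {\bf 57} (2024).

\bibitem{Dyckerhoff} T.~Dyckerhoff, {\em Compact generators in categories of matrix factorizations}. Duke Math. J. {\bf 159} (2011), 223--274.

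\bibitem{Eisenbud} D.~Eisenbud, {\em Homological algebra on a complete intersection, with an application to group representations}. Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem{HW} J.~Hahn and D.~Wilson, {\em Redshift and multiplication for truncated Brown--Peterson spectra}. Ann. of Math. {\bf 196} (2022), 1277--1351.

\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, {\em Higher traces, noncommutative motives, and the categorified Chern character}. Adv. Math. {\bf 309} (2017), 97--154.

\bibitem{KV} M.~Karoubi and O.~Villamayor, {\em $K$-th{\'e}orie alg{\'e}brique et $K$-th{\'e}orie topologique I}. Math. Scand. {\bf 28} (1971), 265--307.

\bibitem{LMMT} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, {\em Purity in chromatically localized algebraic $K$-theory}. J. Amer. Math. Soc. {\bf 37} (2024), 1011--1040.

\bibitem{HA} J.~Lurie, {\em Higher algebra}. Version of September 2017.

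\bibitem{MV} R.~MacPherson and K.~Vilonen, {\em Elementary construction of perverse sheaves}. Invent. Math. {\bf 84} (1986), 403--435.

\bibitem{Noshift} M.~Ramzi, {\em Chromatic noshift}. Available at arXiv:2604.01863.

\bibitem{RSW1} M.~Ramzi, V.~Sosnilo and C.~Winges, {\em Every spectrum is the $K$-theory of a stable category}. Available at arXiv:2401.06510.

\bibitem{RSW2} \bysame, {\em Every motive is the motive of a stable $\infty$-category}. Available at arXiv:2503.11338.

\bibitem{Stasheff} J.~Stasheff, {\em Homotopy associativity of $H$-spaces I}. Trans. Amer. Math. Soc. {\bf 108} (1963), 275--292.

\bibitem{Duke} G.~Tabuada, {\em Higher $K$-theory via universal invariants}. Duke Math. J. {\bf 145} (2008), 121--206.

\bibitem{Susp} \bysame, {\em Universal suspension via non-commutative motives}. J. Noncommut. Geom. {\bf 5} (2011).

\bibitem{Yuan} A.~Yuan, {\em Examples of chromatic redshift in algebraic $K$-theory}. Available at arXiv:2111.10837.

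\end{thebibliography}
\end{document}
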